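\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{H}
\newcommand\Torelli{\mathcal{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SpLie{\mathfrak{sp}}

\title{The abelianization of the odd level mapping class group via genus two subsurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Putman and Sato that determines the abelianization of the
level $L$ mapping class group in genus at least $3$ when $L$ is odd. A counting argument in genus $2$
replaces Johnson's theorems on the abelianization of the Torelli group and the kernel of the Johnson
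homomorphism.
\end{abstract}

\noindent
{\bf Historical note.} Theorem \ref{theorem:main} was found in 2008 by Putman \cite{PutmanAbel} and
Sato \cite{Sato}, and up to $2$-torsion by Perron \cite{Perron}, all working independently. Later
accounts are in \cite{PutmanPicard, PutmanLectures}. Only the proof given here is new.

\section{Introduction}

Write $\Mod_{g,n}$ for the mapping class group of a compact oriented surface $\Sigma_{g,n}$ of genus
$g$ with $n \in \{0,1\}$ boundary components. Put $H = \HH_1(\Sigma_{g,n};\Z)$ and $H(L) = H/LH$.
The action on $H$ preserves the intersection form $\omega$ and gives an exact sequence
$$1 \longrightarrow \Torelli_{g,n} \longrightarrow \Mod_{g,n} \longrightarrow \Sp_{2g}(\Z) \longrightarrow 1,$$
where $\Torelli_{g,n}$ is the {\em Torelli group}. The {\em level $L$ subgroups} $\Mod_{g,n}(L)$ and
$\Sp_{2g}(\Z,L)$ are the kernels of the actions on $H(L)$, so we also have
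\begin{equation}
\label{eqn:level}
1 \longrightarrow \Torelli_{g,n} \longrightarrow \Mod_{g,n}(L) \longrightarrow \Sp_{2g}(\Z,L) \longrightarrow 1.
\end{equation}

Fix a symplectic basis $a_1,\ldots,a_g,b_1,\ldots,b_g$ of $H$, and let $\Omega$ be the matrix of
$\omega$. The matrices $A$ over $\Z/L\Z$ with $A^t \Omega + \Omega A = 0$ form an additive group
$\SpLie_{2g}(L)$. Set $\theta = \sum a_i \wedge b_i$. We regard $H$ as a subgroup of $\wedge^3 H$
through $z \mapsto z \wedge \theta$, and likewise modulo $L$. In \S \ref{section:mod} we prove the
following.

\begin{theorem}[{Abelianization of $\Mod_{g,n}(L)$}]
\label{theorem:main}
Let $g \geq 3$, let $n \in \{0,1\}$, and let $L$ be odd. Put $K_1 = \wedge^3 H(L)$ and
$K_0 = (\wedge^3 H(L))/H(L)$. There is a split exact sequence
$$0 \longrightarrow K_n \longrightarrow \HH_1(\Mod_{g,n}(L);\Z) \longrightarrow \SpLie_{2g}(L) \longrightarrow 0.$$
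\end{theorem}

The kernel is the image of the Torelli group. The Johnson homomorphism shows that this image is at
least as large as $K_n$, and the difficulty is to show that it is no larger. The earlier proofs that
we know obtain this bound from deep work of Johnson. The proof in \cite{PutmanAbel} quotes his
calculation of $\HH_1(\Torelli_{g,n};\Z)$ \cite{JohnsonIII}. The proof in \cite{PutmanLectures}
quotes only his theorem that separating twists generate the kernel of the Johnson homomorphism
\cite{JohnsonII}. That theorem has a second, also substantial, proof in \cite{PutmanKernel}, and it
remains an input to the recent calculation of $\HH_1(\Torelli_{g,n};\Z)$ by
Brendle--Margalit--Putman \cite{BMP}.

We use neither theorem. Instead we view $\Sigma_{g,1}$ as a disk with $2g$ pairwise linked bands.
Any three bands determine a bounding pair map, and the Johnson homomorphism sends these
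$\binom{2g}{3}$ maps to a basis of $\wedge^3 H$. Any four bands form a genus $2$ subsurface. The
disk-pushing subgroup of this subsurface contains four of our maps, and its image in
$\HH_1(\Mod_{g,1}(L);\Z)$ has at most $L^4$ elements, so those four maps generate the image. It
follows that the span of all $\binom{2g}{3}$ classes is invariant under the mapping class group, and
hence is the whole image of the Torelli group.

This count is the new step. Its closest precedent is Johnson's proof that the Torelli group is
finitely generated \cite{JohnsonI}, which shows by explicit relations that a much longer list of
bounding pair maps generates a normal subgroup. Disk-pushing subgroups also appear there, and their
use as a source of relations is explained in \cite{PutmanLectures}.

The cokernel in Theorem \ref{theorem:main} comes from the next theorem, which is also due to Perron,
Putman, and Sato. Its proof in \S \ref{section:sp} is that of \cite{PutmanAbel}, rewritten in terms
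of transvections. The method goes back to Lee--Szczarba \cite{LeeSzczarba}.

\begin{theorem}[{Abelianization of $\Sp_{2g}(\Z,L)$}]
\label{theorem:sp}
If $g \geq 3$ and $L$ is odd, then $\Sp_{2g}(\Z,L)$ has commutator subgroup $\Sp_{2g}(\Z,L^2)$ and
abelianization $\SpLie_{2g}(L)$.
\end{theorem}

\begin{remark}
We keep three of the results quoted in \cite{PutmanAbel}: normal generators for congruence subgroups
(Theorem \ref{theorem:mennicke}), normal generators for the Torelli group (Theorem
\ref{theorem:generators}), and the construction of the Johnson homomorphism (Theorem
\ref{theorem:tau}). Beyond these we need only textbook material \cite{FarbMargalit}, chiefly the
Birman exact sequence and the Humphries generators. None of this depends on
\cite{JohnsonII, JohnsonIII} or on finite generation of the Torelli group. We also do without the
five-term exact sequence and the crossed lantern relation, and we construct the mod $L$ Johnson
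homomorphism directly.
\end{remark}

\section{The abelianization of $\boldsymbol{\Sp_{2g}(\Z,L)}$}
\label{section:sp}

From now on $g \geq 3$ and $L$ is odd. We write $[f]$ for the class of a group element $f$ in the
abelianization under discussion, and $[f,h] = fhf^{-1}h^{-1}$.

\begin{definition}
The {\em transvection} along $v \in H$ is the map $t_v(w) = w + \omega(w,v)v$.
\end{definition}

\noindent
We have $X t_v X^{-1} = t_{X(v)}$ for $X \in \Sp_{2g}(\Z)$, and $t_v^L \in \Sp_{2g}(\Z,L)$.

\begin{theorem}[{Mennicke \cite{Mennicke}; see also \cite{BMS}}]
\label{theorem:mennicke}
For every $m \geq 1$, the normal closure of $t_{a_1}^m$ in $\Sp_{2g}(\Z)$ is $\Sp_{2g}(\Z,m)$.
\end{theorem}

\begin{lemma}
\label{lemma:transvection}
The class of $t_{a_1}^{L^2}$ in $\HH_1(\Sp_{2g}(\Z,L);\Z)$ is zero.
\end{lemma}
\begin{proof}
Put $a = a_1$. For $x$ in the span of $a_1,\ldots,a_g$, let
$e_x(w) = w + \omega(w,a)x + \omega(w,x)a$. Both $e_x$ and $t_x$ have the block form
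$\left(\begin{smallmatrix} I & S \\ 0 & I \end{smallmatrix}\right)$ with $S$ symmetric. Such
matrices multiply by adding their blocks $S$, so they commute and
$$e_{x+y} = e_x e_y, \qquad e_a = t_a^2, \qquad t_{x+La} = t_x\, e_x^L\, t_a^{L^2}.$$
Let $x$ be one of the four vectors $a_2$, $a_3$, $a_2+a_3$, $a_2+a$, and pick $b \in \{b_2,b_3\}$
with $\omega(x,b)=1$. The element $t_b^{-L} t_{a+b}^L$ of $\Sp_{2g}(\Z,L)$ sends $x$ to $x+La$.
Hence $[t_{x+La}^L] = [t_x^L]$, which says that
$$[e_x^{L^2}] = -[t_a^{L^3}].$$
The left side is additive in $x$. The first three choices of $x$ therefore give $[t_a^{L^3}]=0$, and
the first and last give $[t_a^{2L^2}] = [e_a^{L^2}] = 0$. Finally, $\gcd(L^3,2L^2) = L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sp}]
For $I + LA \in \Sp_{2g}(\Z,L)$, let $\phi(I+LA)$ be the reduction of $A$ modulo $L$. Computing
modulo $L^2$ shows that $\phi$ is a homomorphism to $\SpLie_{2g}(L)$ with kernel $\Sp_{2g}(\Z,L^2)$.
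The map $A \mapsto \Omega A$ identifies $\SpLie_{2g}(L)$ with the group of symmetric matrices, and it
takes $\phi(t_v^L)$ to $(\Omega v)(\Omega v)^t$. Matrices of the form $uu^t$ generate that group, so
$\phi$ is onto. Since the target is abelian, $\ker \phi$ contains the commutator subgroup of
$\Sp_{2g}(\Z,L)$. That subgroup is normal in $\Sp_{2g}(\Z)$, so Lemma \ref{lemma:transvection} and
Theorem \ref{theorem:mennicke} give the reverse inclusion.
\end{proof}

\section{The Torelli group}
\label{section:torelli}

This section states the facts about mapping class groups that we need. Let $T_x$ be the Dehn twist
about a simple closed curve $x$, with handedness chosen so that it acts on $H$ as $t_{[x]}$. Gluing a
disk to the boundary gives a surjection $\Mod_{g,1} \to \Mod_{g,0}$, which we call {\em capping}. It
respects the actions on $H$, so it maps $\Torelli_{g,1}$ onto $\Torelli_{g,0}$ and $\Mod_{g,1}(L)$
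onto $\Mod_{g,0}(L)$.

\begin{definition}
Let $R \cong \Sigma_{h,2}$ be a subsurface of $\Sigma_{g,1}$ of genus $h \geq 1$ whose two boundary
curves $x$ and $y$ are nonseparating. Then $T_x T_y^{-1}$ is a {\em bounding pair map of genus $h$}.
\end{definition}

\noindent
These maps lie in $\Torelli_{g,1}$. By the classification of surfaces, any two of the same genus are
conjugate in $\Mod_{g,1}$. The following refines theorems of Birman and Powell; see
\cite{HatcherMargalit} for a modern treatment.

\begin{theorem}[{Johnson \cite{JohnsonBP}}]
\label{theorem:generators}
For $g \geq 3$, the bounding pair maps of genus $1$ generate $\Torelli_{g,1}$.
\end{theorem}

The {\em Johnson homomorphism} is defined by the action of the Torelli group on the two-step
nilpotent quotient of the fundamental group of the surface.

\begin{theorem}[{Johnson \cite{JohnsonHom}; see also \cite[\S 6.6]{FarbMargalit}}]
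\label{theorem:tau}
There is a homomorphism $\tau_1 : \Torelli_{g,1} \to \wedge^3 H$, which descends under capping to a
homomorphism $\tau_0 : \Torelli_{g,0} \to (\wedge^3 H)/H$, with the following properties.
\begin{enumerate}
\item If $f \in \Mod_{g,n}$ and $k \in \Torelli_{g,n}$, then $\tau_n(fkf^{-1}) = f_{\ast}\tau_n(k)$.
\item If $T_xT_y^{-1}$ is the bounding pair map of $R \cong \Sigma_{h,2}$, and
$u_1,v_1,\ldots,u_h,v_h$ is a symplectic basis for the homology of a copy of $\Sigma_{h,1}$ in $R$,
then
$$\tau_1(T_xT_y^{-1}) = \pm [x] \wedge (u_1 \wedge v_1 + \cdots + u_h \wedge v_h).$$
\end{enumerate}
\end{theorem}

\noindent
For $h=1$, this says that $\tau_1(T_xT_y^{-1})$ generates $\wedge^3 \HH_1(R;\Z) \cong \Z$.

\begin{theorem}[{Birman exact sequence; see \cite[\S 4.2]{FarbMargalit}}]
\label{theorem:birman}
The kernel $D$ of the capping map $\Mod_{2,1} \to \Mod_{2,0}$ is isomorphic to the fundamental group
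of the unit tangent bundle of $\Sigma_{2,0}$.
\end{theorem}

\noindent
The group $D$ is the {\em disk-pushing subgroup}. It lies in $\Torelli_{2,1}$, since capping does not
change the first homology of the surface. The unit tangent bundle has Euler number $-2$, so
\begin{equation}
\label{eqn:disk}
\HH_1(D;\Z) \cong \Z^4 \oplus \Z/2\Z.
\end{equation}

\begin{theorem}[{Humphries \cite{Humphries}; see \cite[\S 4.4]{FarbMargalit}}]
\label{theorem:humphries}
The group $\Mod_{g,0}$ is generated by the twists about curves $\delta_0,\ldots,\delta_{2g}$ such
that $\delta_i$ meets $\delta_{i+1}$ once for $1 \leq i < 2g$, the curve $\delta_0$ meets $\delta_4$
once, and all other pairs are disjoint.
\end{theorem}

\section{The abelianization of $\boldsymbol{\Mod_{g,n}(L)}$}
\label{section:mod}

Let $B_n$ be the image of $\Torelli_{g,n}$ in $\HH_1(\Mod_{g,n}(L);\Z)$. The group $\Mod_{g,n}$ acts
on $B_n$ by conjugation, and $\Mod_{g,n}(L)$ acts trivially. Our goal is to show that
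$B_n \cong K_n$. We start with quick proofs of three known lemmas.

The first is due to Broaddus--Farb--Putman \cite{BFP}, Perron \cite{Perron}, and Sato \cite{Sato};
compare Morita \cite{Morita}. The proof is an explicit form of the standard ``center kills''
argument, applied to $-I$.

\begin{lemma}
\label{lemma:extend}
The reduction $\overline{\tau}_n : \Torelli_{g,n} \to K_n$ of $\tau_n$ modulo $L$ extends to a
homomorphism on $\Mod_{g,n}(L)$. It therefore induces a map
$\psi_n : \HH_1(\Mod_{g,n}(L);\Z) \to K_n$.
\end{lemma}
\begin{proof}
Choose $\sigma \in \Mod_{g,n}$ acting on $H$ as $-I$. Every commutator $[f,\sigma]$ lies in
$\Torelli_{g,n}$, and $2$ is invertible modulo $L$, so for $f \in \Mod_{g,n}(L)$ we can set
$\psi_n(f) = \frac{1}{2}\overline{\tau}_n([f,\sigma])$. This is a homomorphism, because
$[fh,\sigma] = f[h,\sigma]f^{-1} \cdot [f,\sigma]$ and $f$ acts trivially on $K_n$. For
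$f \in \Torelli_{g,n}$ it equals
$\frac{1}{2}(\overline{\tau}_n(f) - \sigma_{\ast}\overline{\tau}_n(f)) = \overline{\tau}_n(f)$.
\end{proof}

The second goes back to McCarthy \cite{McCarthy}.

\begin{lemma}
\label{lemma:exponent}
We have $L \cdot B_1 = 0$.
\end{lemma}
\begin{proof}
By Theorem \ref{theorem:generators}, it suffices to treat a bounding pair map $T_xT_y^{-1}$. Choose a
curve $c$ meeting each of $x$ and $y$ once. By the braid relation, $T_xT_c$ conjugates $T_x$ to
$T_c$, and $T_yT_c$ conjugates $T_y$ to $T_c$. Thus $(T_yT_c)^{-1}(T_xT_c) \in \Torelli_{g,1}$
conjugates $T_x$ to $T_y$, and $L[T_xT_y^{-1}] = [T_x^L] - [T_y^L] = 0$.
\end{proof}

The third is a consequence of A'Campo's work on the symplectic representation of the braid group
\cite{ACampo}.

\begin{lemma}
\label{lemma:generate}
Let $c_1,\ldots,c_{2g}$ be a basis of $H$ with $\omega(c_i,c_j)=1$ for $i<j$. Then the $t_{c_i}$ and
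$\Sp_{2g}(\Z,L)$ together generate $\Sp_{2g}(\Z)$.
\end{lemma}
\begin{proof}
Let $G$ be the group they generate, and let $V = \{v \in H \mid t_v \in G\}$. This set is
$G$-invariant and is a union of cosets of $LH$. Since $t_u^k(v) = v + k\,\omega(v,u)u$, we have
$v \pm u \in V$ whenever $u,v \in V$ and $\omega(v,u)$ is prime to $L$. Thus $V$ contains $d_1 = c_1$
and $d_i = c_i - c_{i-1}$ for $2 \leq i \leq 2g$. It also contains, in turn,
$$c_1+c_3, \qquad c_1+c_3+c_4, \qquad c_1-c_2+c_3+c_4, \qquad d_0 = c_1-c_2+c_3,$$
the intersection numbers at these four steps being $1$, $2$, $-1$, and $1$.

For $i<j$, the number $\omega(d_i,d_j)$ is $1$ if $j=i+1 \geq 2$ or $(i,j)=(0,4)$, and is $0$
otherwise. Suitably oriented, the curves $\delta_i$ of Theorem \ref{theorem:humphries} have the same
intersection numbers. As $d_1,\ldots,d_{2g}$ is a basis and $\omega$ is unimodular, some element of
$\Sp_{2g}(\Z)$ takes $d_i$ to $[\delta_i]$ for all $0 \leq i \leq 2g$. Hence the $t_{d_i}$ generate
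$\Sp_{2g}(\Z)$.
\end{proof}

We come to the main step.

\begin{lemma}
\label{lemma:main}
The map $\psi_1$ restricts to an isomorphism $B_1 \to \wedge^3 H(L)$.
\end{lemma}
\begin{proof}
{\em The bands.} Form an oriented surface by attaching $2g$ bands to the unit disk, the $j$th along
short arcs centered at the antipodal points $\pm \zeta^j$, where $\zeta = \exp(\pi\sqrt{-1}/(2g))$.
For a set $J$ of $k \geq 1$ indices, let $S_J$ be the union of the disk and the bands indexed by $J$.
Its Euler characteristic is $1-k$. The ends of these bands leave $2k$ gaps on the circle, and
following $\partial S_J$ along a band advances us by $k+1$ gaps. So $S_J$ has $\gcd(k+1,2k)$ boundary
components. The whole surface is therefore $\Sigma_{g,1}$, and
$$S_J \cong \Sigma_{1,2} \ \text{ if } |J|=3, \qquad S_J \cong \Sigma_{2,1} \ \text{ if } |J|=4.$$
Let $\gamma_j$ be the curve that runs along the diameter from $-\zeta^j$ to $\zeta^j$ and returns
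through the $j$th band, and put $c_j = [\gamma_j]$. The $c_j$ with $j \in J$ form a basis of
$\HH_1(S_J;\Z)$, which is thus a summand of $H$. The $\gamma_j$ meet only at the center of the disk,
and $\omega(c_i,c_j)=1$ for $i<j$.

\medskip
\noindent
{\em Three bands.} Let $J = \{i,j,k\}$. The two boundary curves of $S_J$ are nonzero in
$\HH_1(S_J;\Z) \subset H$, so they are nonseparating and give a genus $1$ bounding pair map $f_J$. By
Theorem \ref{theorem:tau},
$$\psi_1([f_J]) = \pm c_i \wedge c_j \wedge c_k.$$
Let $B \subset B_1$ be the subgroup generated by the $[f_J]$. These generators are killed by $L$
(Lemma \ref{lemma:exponent}) and map to a basis of the free $\Z/L\Z$-module $\wedge^3 H(L)$. So they
are a $\Z/L\Z$-basis of $B$, and $\psi_1$ maps $B$ isomorphically onto $\wedge^3 H(L)$. It remains to
prove that $B = B_1$.

\medskip
\noindent
{\em Four bands.} We claim that each $T_{\gamma_l}^{\pm 1}$ takes each $[f_J]$ into $B$. Choose a set
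$P$ of four indices containing $J \cup \{l\}$, and let $D$ be the disk-pushing subgroup of the
mapping class group of $S_P \cong \Sigma_{2,1}$. Since $H$ is spanned by curves in $S_P$ and curves
disjoint from $S_P$, extension by the identity maps $D$ into $\Torelli_{g,1}$. Let $\overline{D}$ be
the image of $D$ in $B_1$. It is a quotient of $\Z^4 \oplus \Z/2\Z$ by \eqref{eqn:disk}, and it is
killed by the odd number $L$. Therefore
$$|\overline{D}| \leq L^4.$$

On the other hand, $f_{J'} \in D$ for each of the four three-element subsets $J' \subset P$. Indeed,
after we cap $S_P$, the two boundary curves of $S_{J'}$ are still nonzero in homology, so the
complement of $S_{J'}$ is connected. It has Euler characteristic $0$, so it is an annulus and the two
twists in $f_{J'}$ cancel. The four classes $[f_{J'}] \in \overline{D}$ generate a subgroup of $B$ of
order $L^4$, which must then be all of $\overline{D}$. Finally, $\gamma_l$ lies in $S_P$, so
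$T_{\gamma_l}$ normalizes $D$. Thus $T_{\gamma_l}^{\pm 1} \cdot [f_J] \in \overline{D} \subset B$,
proving the claim.

\medskip
By Lemma \ref{lemma:generate}, the $T_{\gamma_l}$ and $\Mod_{g,1}(L)$ generate $\Mod_{g,1}$. Since
$\Mod_{g,1}(L)$ acts trivially, the claim shows that $B$ is invariant under $\Mod_{g,1}$. It contains
the class of one genus $1$ bounding pair map, and hence of all of them. Theorem
\ref{theorem:generators} now gives $B = B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Abelianizing \eqref{eqn:level} and applying Theorem \ref{theorem:sp}, we get an exact sequence
$$0 \longrightarrow B_n \longrightarrow \HH_1(\Mod_{g,n}(L);\Z) \longrightarrow \SpLie_{2g}(L) \longrightarrow 0.$$
It suffices to show that $\psi_n$ restricts to an isomorphism $B_n \to K_n$, for then $\psi_n$ also
splits the sequence. For $n=1$ this is Lemma \ref{lemma:main}.

For $n=0$, capping gives a surjection $B_1 \to B_0$, and the composite
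$$\wedge^3 H(L) \cong B_1 \longrightarrow B_0 \stackrel{\psi_0}{\longrightarrow} (\wedge^3 H(L))/H(L)$$
is the quotient map. So we need only check that $z \wedge \theta$ maps to zero in $B_0$ for each
$z \in \{a_1,b_1,\ldots,a_g,b_g\}$. Represent $z$ by a nonseparating curve $x$, and choose $y$ so that
$x$, $y$, and $\partial \Sigma_{g,1}$ bound a pair of pants. Then $T_xT_y^{-1}$ is a bounding pair map
of genus $g-1$. The classes $u_i,v_i$ in Theorem \ref{theorem:tau} extend to a symplectic basis of $H$
with $u_g = z$, so $\tau_1(T_xT_y^{-1}) = \pm z \wedge \theta$. Capping makes $x$ and $y$ isotopic, so
$[T_xT_y^{-1}]$ maps to zero in $B_0$.
\end{proof}

\end{document}
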